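\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\ept}{\tilde{\epsilon}}
\newcommand{\pd}{\partial}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\bf\Large An all-orders double copy for classical strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The double copy builds gravitational amplitudes and classical fields from gauge theory ones, and descends from the factorisation of closed strings into open strings. It was recently proposed that it also relates the classical motion of strings in background fields, on the evidence of constant electromagnetic fields, whose double copies are flat. In this paper, we turn the proposal into an explicit map between solutions, valid in curved spacetime and to all orders in the background. We expand two open strings in abelian gauge fields over rooted trees, and multiply them tree by tree with a KLT-like kernel. We prove that the resulting series converges at early times or in weak fields, and solves the closed string equations and Virasoro constraints in a metric and $B$-field that we give in closed form. This background solves the nonlinear field equations exactly for pp-waves in any dimension, and in four dimensions when one of two generic Maxwell fields is self-dual. For unrestricted generic Maxwell fields it solves them through second order. We also show why the critical electric field of the open string is absent from its double copy.
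\end{abstract}

\section{Introduction}
\label{sec:intro}

The KLT relations~\cite{KLT} express tree-level closed string amplitudes as bilinears in open string ones. They inspired the double copy between gauge and gravity amplitudes~\cite{BCJ}, which has in turn been extended to exact classical fields~\cite{MOW}. Much is now known away from the vacuum. There are double copies for amplitudes on plane waves~\cite{ACMN} and on coherent state backgrounds~\cite{IL}, for the conserved charges of particles orbiting black holes~\cite{GS}, and for the integrals from which string amplitudes in AdS are built~\cite{ANS}.

Less is known about classical strings themselves. Goldberger and Li~\cite{GL} found evidence at long wavelengths that the double copy takes open strings to closed ones. Cangemi and Pichini~\cite{CP} showed that the coupling of a rotating closed string to one graviton is the square of the coupling of a rotating open string to one photon, and refs.~\cite{ADFP,Firrotta} study such couplings for other trajectories. These couplings are linear in the field, so they do not include its effect on the motion. The work closest to ours is that of Morieri, Pesando, Reichenberg Ashby and White~\cite{MPRW}, who argued that an open string in a gauge field double copies to a closed string in the corresponding Kerr--Schild spacetime. They analysed both strings for constant field strengths, where the spacetime is flat, and observed that the critical electric field of the open string has no closed string counterpart. The two strings were solved separately, with no rule producing one solution from the other.

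Our aim is to supply that rule. The perturbative motion of a charged string endpoint is a sum over rooted trees, with one mode of the gauge field at each vertex. We multiply the terms of two such sums that belong to the same tree, with a factor $1/(k_i\cdot k_j)$ for each edge and a trigonometric factor for each vertex. Our main result is that the sum of these products, eq.~(\ref{DC}), is an exact closed string solution in the background of eq.~(\ref{E}). It holds in any dimension, for arbitrary initial excitations of the strings, and for any finite number of modes. To our knowledge, this is the first map from open to closed string trajectories that holds to all orders in a curved background.

Although the gauge fields are abelian, the background is nonlinear in them. For self-dual Maxwell fields it is the multi-graviton solution of Pleba\'nski's equation~\cite{Plebanski}. The tree expansion of that solution is due to Miller~\cite{Miller}, and is related to earlier tree formulae for amplitudes~\cite{BDPR,NSVW}. What is new here is that both this spacetime and the motion of closed strings within it follow from abelian open strings. We borrow several other ingredients. Rooted tree expansions are standard for differential equations~\cite{HLW}, and we exponentiate polarisations as in ref.~\cite{KLT}. At first order our formula reflects the left--right factorisation of a cosmic string source~\cite{Burden}, and a single factor $1/(k_1\cdot k_2)$ is familiar from the relation between photon and graviton Compton amplitudes~\cite{CSS}.

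The paper is organised as follows. Section~\ref{sec:review} recalls the Kerr--Schild double copy and fixes notation. In section~\ref{sec:fields}, we define the double copy background and determine when it solves the field equations. In section~\ref{sec:strings}, we solve the open string, prove the main result, and return to the critical electric field. Section~\ref{sec:discuss} discusses the scope of our results.

\section{The Kerr--Schild double copy}
\label{sec:review}

The Kerr--Schild double copy~\cite{MOW} relates the fields
\begin{equation}
A_\mu=\phi\, n_\mu,\qquad g_{\mu\nu}=\eta_{\mu\nu}+2\phi\, n_\mu n_\nu,
\label{KS}
\end{equation}
where $n$ is null and geodesic. The gravitational coupling has been absorbed by rescaling $n$ at fixed $A$. In ref.~\cite{MPRW}, $n$ is constant and the backgrounds used for strings have $\phi$ linear in the coordinates. Two extensions are relevant to us. In the self-dual sector $n$ becomes a differential operator, so that it depends on the momentum of each mode of $\phi$~\cite{MOW}. One may also allow the two vectors to differ, which introduces a $B$-field and a dilaton~\cite{Lee}.

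We therefore start from a finite set of modes, labelled by $i$, and write
\begin{equation}
\phi=\sum_i c_i e^{k_i\cdot x},\quad
A=\sum_i c_i\ep_i e^{k_i\cdot x},\quad
\tilde A=\sum_i c_i\ept_i e^{k_i\cdot x},\quad
h=\sum_i c_i\,\ep_i\otimes\ept_i\, e^{k_i\cdot x}.
\label{modes}
\end{equation}
The amplitudes $c_i\neq0$, momenta and polarisations are complex, and the usual factor of $\sqrt{-1}$ is absorbed in $k_i$. If the set of modes is closed under complex conjugation, the fields and string solutions below are real for real initial data. We identify vectors and one-forms using $\eta$, and define
\begin{equation}
s_{ij}=k_i\cdot k_j,\qquad e_{ij}=\ep_i\cdot k_j,\qquad m_{ij}=\ep_i\cdot\ep_j,
\end{equation}
with $\tilde e_{ij}$ and $\tilde m_{ij}$ formed in the same way from $\ept$. We speak of {\it generic Maxwell fields} if all five invariants vanish for $i=j$, and $s_{ij}\neq0$ for $i\neq j$. Then $A$ and $\tilde A$ solve the vacuum Maxwell equations.

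A closed string couples to the sum $E_{\mu\nu}=G_{\mu\nu}+B_{\mu\nu}$ of a metric and a two-form. In conformal gauge, with $\sigma^\pm=\tau\pm\sigma$, its Lagrangian and Virasoro constraints are
\begin{equation}
{\cal L}_E=\tfrac12E_{\mu\nu}(X)\,\pd_+X^\mu\pd_-X^\nu,\qquad
G_{\mu\nu}\,\pd_\pm X^\mu\pd_\pm X^\nu=0.
\label{closed}
\end{equation}
This classical problem makes sense for any $E$. A consistent string background must also obey, at leading order in $\alpha'$,
\begin{equation}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi=\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma},\quad
d(e^{-2\Phi}{*H})=0,\quad
\nabla^2e^{-2\Phi}=\tfrac16e^{-2\Phi}H^2,
\label{NS}
\end{equation}
where $H=dB$ and $\Phi$ is the dilaton.

\section{Superposed waves and their double copy}
\label{sec:fields}

We now complete the linear field $h$ to the nonlinear background that the strings will select in section~\ref{sec:strings}. It depends on a symmetric matrix $w_{ij}$, for which we use two choices.
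\begin{itemize}
\item The {\it full} double copy has $w_{ij}=1/s_{ij}$. Whenever $s_{ij}=0$, including for $i=j$, we require that $e_{ij}=e_{ji}=m_{ij}=0$ or that $\tilde e_{ij}=\tilde e_{ji}=\tilde m_{ij}=0$. Then $w_{ij}$ drops out of every formula, and we set it to zero.
\item The {\it reduced} double copy has $w_{ij}=0$, with no condition on the modes.
\end{itemize}
In the region where all $|c_ie^{k_i\cdot x}|$ are small, the implicit function theorem gives unique small functions $\psi_i(x)$ obeying
\begin{equation}
\psi_i=c_i\exp\Big(k_i\cdot x+\sum_jw_{ij}e_{ji}\tilde e_{ji}\psi_j\Big).
\label{psi}
\end{equation}
From these we form two sets of one-forms and a matrix,
\begin{gather}
\alpha_i=\ep_i+\sum_jw_{ij}\tilde e_{ji}m_{ij}\,d\psi_j,\qquad
\tilde\alpha_i=\ept_i+\sum_jw_{ij}e_{ji}\tilde m_{ij}\,d\psi_j,\notag\\
N_{ij}=\frac{\delta_{ij}}{\psi_i}-\ep_i\cdot\ept_j+w_{ij}e_{ij}\tilde e_{ji}.
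\label{alphaN}
\end{gather}
The matrix $N$ is invertible for small $\psi_i$, and the double copy background is
\begin{equation}
E=\eta+2\sum_{i,j}(N^{-1})_{ij}\,\alpha_j\otimes\tilde\alpha_i
-\sum_{i,j}w_{ij}m_{ij}\tilde m_{ij}\,d\psi_i\otimes d\psi_j .
\label{E}
\end{equation}
At first order, $E=\eta+2h$. In the reduced case, expanding $N^{-1}$ as a geometric series gives $E=(1+h)(1-h)^{-1}$ in matrix notation. This equals $\eta+2h$ whenever $h^2=0$, as for a Kerr--Schild graviton.

It will be useful to write ${\cal L}_E$ with independent worldsheet fields $X$, $\psi_i$, $\Lambda_i$, $J_i$ and $\tilde J_i$:
\begin{align}
{\cal L}={}&\tfrac12\pd_+X\cdot\pd_-X
+\sum_i\Lambda_i\Big(k_i\cdot X+\sum_jw_{ij}e_{ji}\tilde e_{ji}\psi_j-\log\frac{\psi_i}{c_i}\Big)\notag\\
&+\sum_i\big(\tilde J_i\alpha_{i+}+J_i\tilde\alpha_{i-}\big)
-\sum_{i,j}\tilde J_iN_{ij}J_j
-\tfrac12\sum_{i,j}w_{ij}m_{ij}\tilde m_{ij}\,\pd_+\psi_i\,\pd_-\psi_j .
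\label{L}
\end{align}
Here $\alpha_{i+}=\ep_i\cdot\pd_+X+\sum_jw_{ij}\tilde e_{ji}m_{ij}\pd_+\psi_j$, and likewise for $\tilde\alpha_{i-}$. Varying $\Lambda_i$ imposes eq.~(\ref{psi}), and varying $\tilde J$ and $J$ gives $NJ=\alpha_+$ and $N^T\tilde J=\tilde\alpha_-$. Substituting these solutions turns ${\cal L}$ into ${\cal L}_E$ identically. By the chain rule, any solution of all the Euler--Lagrange equations of ${\cal L}$ with small $\psi_i$ thus gives a solution for ${\cal L}_E$.

The same Lagrangian shows what becomes of gauge symmetry. Consider the variation
\begin{equation}
\delta\ep_i=\beta_ik_i,\quad
\delta X=-\sum_j\beta_j\ept_j\psi_j,\quad
\delta J_i=\beta_i\pd_+\psi_i,\quad
\delta\Lambda_i=\beta_i\pd_+\tilde J_i,
\label{gauge}
\end{equation}
for which $\delta e_{ij}=\beta_is_{ij}$ and $\delta m_{ij}=\beta_ie_{ji}+\beta_je_{ij}$. Up to total derivatives, the terms of ${\cal L}$ without $w$ change by $-\sum C_{ij}$, and those with $w$ by $\sum w_{ij}s_{ij}C_{ij}$, where
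\begin{equation}
C_{ij}=\beta_j\tilde e_{ji}\Lambda_i\psi_j-\beta_i\tilde e_{ji}\tilde J_iJ_j+\beta_j\tilde m_{ij}J_i\pd_-\psi_j .
\end{equation}
These cancel for the full double copy of generic Maxwell fields, since $C_{ii}=0$. A gauge transformation of $A$ therefore changes $E$ by the diffeomorphism $x\to x-\sum_j\beta_j\ept_j\psi_j(x)$ and by a closed two-form. The same holds for $\tilde A$ by left--right symmetry. We use the full double copy for the rest of this section.

\subsection{Double copy of fields with a null symmetry}
\label{sec:null}

Let $n$ be a constant null vector, and take $\ept_i=n$ and $n\cdot k_i=n\cdot\ep_i=0$. Then $\tilde e_{ij}$, $\tilde m_{ij}$ and $\ep_i\cdot\ept_j$ all vanish, so that
\begin{equation}
E=\eta+2A\otimes n .
\end{equation}
This is a chiral null model, which is known to be a string background to all orders in $\alpha'$, in a suitable scheme, when $A$ solves the vacuum Maxwell equations~\cite{HT}. For $\ep_i=n$ it is the Kerr--Schild metric of eq.~(\ref{KS}). That metric is a pp-wave, exact in $\alpha'$ when $\phi$ is harmonic~\cite{HS}, and its curvature is given by the transverse second derivatives of $\phi$. These examples are real, Lorentzian and curved.

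\subsection{Double copy of self-dual fields}
\label{sec:SD}

Consider generic Maxwell fields in four dimensions, in complexified spacetime or split signature. Choose coordinates with $ds^2=2(du^1dv^2-du^2dv^1)$, such that
\begin{equation}
k_i\cdot x=\lambda_{iA}(v^A+z_iu^A),\qquad A=1,2 .
\end{equation}
Write $\lambda^A=(\lambda_2,-\lambda_1)$ and $[ij]=\lambda_{iA}\lambda_j^A$, so that $s_{ij}=(z_i-z_j)[ij]$. Up to scale and gauge, the two helicities have polarisations
\begin{equation}
\ep_i^+=\lambda_{iA}du^A,\qquad \ep_i^-=\zeta_A(dv^A+z_idu^A),
\end{equation}
where $\zeta$ is a fixed reference spinor. We take $A$ to be self-dual, $\ep_i=\ep_i^+$, which gives $e_{ij}=[ij]$ and $m_{ij}=0$. We also write $\pd_A=\pd/\pd v^A$ and $D=du^A\pd_A$.

Suppose first that $\tilde A=A$. Let $W_{ij}=[ij]/(z_i-z_j)$ for $i\ne j$, and $W_{ii}=0$. Then $N={\rm diag}(1/\psi_i)-W$, and differentiating eq.~(\ref{psi}) gives $\sum_jN_{ij}d\psi_j=k_i$. The function
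\begin{equation}
\Theta=\sum_i\psi_i-\tfrac12\sum_{i,j}W_{ij}\psi_i\psi_j
\end{equation}
thus obeys $d\Theta=\sum_i\psi_ik_i$ and $\pd_\mu\pd_\nu\Theta=\sum_{i,j}(N^{-1})_{ij}k_{i\mu}k_{j\nu}$. With $\Theta_{AB}=\pd_A\pd_B\Theta$, eq.~(\ref{E}) becomes the metric
\begin{equation}
g=\eta+2\Theta_{AB}\,du^Adu^B .
\label{gSD}
\end{equation}
For $Z={\rm diag}(z_i)$ one has the matrix identities $[Z,e]=s$ and $[Z,N]=-e$, and hence $[Z,N^{-1}]=N^{-1}eN^{-1}$. It follows that
\begin{equation}
\Box\Theta=\tr(sN^{-1})=-\tr(eN^{-1}eN^{-1})=2\det\Theta_{AB}.
\end{equation}
This is Pleba\'nski's second heavenly equation, so $g$ is self-dual and Ricci flat~\cite{Plebanski}. Iterating eq.~(\ref{psi}) and keeping terms multilinear in the $c_i$ gives the tree expansion of ref.~\cite{Miller}.

To go further, we need the twistor curves of $g$ (compare ref.~\cite{AMS}). Define
\begin{equation}
\mu^A(z)=v^A+zu^A+\sum_j\frac{\lambda_j^A\psi_j}{z-z_j},\qquad
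\vartheta^A(z)=dv^A+z\,du^A-\Theta^A{}_B\,du^B,
\end{equation}
where $\Theta^A{}_B=\sum_j\lambda_j^A\pd_B\psi_j$. Then $g=2(du^1\vartheta^2-du^2\vartheta^1)$ for every $z$. Applying $N^{-1}Z=ZN^{-1}-N^{-1}eN^{-1}$ to the column $\lambda_{iB}$ gives $d\psi_j=\pd_B\psi_j\,\vartheta^B(z_j)$. Together with Sylvester's determinant identity, this yields
\begin{equation}
d\mu^A=\pd_B\mu^A\,\vartheta^B,\qquad
\det(\pd_B\mu^A)=\det\big(1+(z-Z)^{-1}N^{-1}e\big)=\frac{\det(z-N^{-1}ZN)}{\det(z-Z)}=1 .
\label{Lax}
\end{equation}

Now let $\tilde A$ contain both helicities, by adding modes labelled $a$ with $\ep_a=\ep_a^+$ and $\ept_a=\ep_a^-$. For any mode $i$, and any of the original modes $j$,
\begin{equation}
\tilde e_{ai}=(z_a-z_i)[\zeta i],\qquad \ep_i\cdot\ept_a=[i\zeta],\qquad
\tilde m_{ja}=[j\zeta],\qquad \tilde m_{ab}=0 .
\end{equation}
Change coordinates to $v'^A=v^A-\zeta^A\sum_a\psi_a$. The original $\psi_j$ then obey their previous equations in the new coordinates, and from here on $g$, $\mu$, $\vartheta$ and $D$ refer to these coordinates. The new functions obey
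\begin{equation}
\psi_a=c_a\exp\big(\lambda_{aA}\mu^A(z_a)+[a\zeta]\psi_a\big),
\end{equation}
so each depends only on $\lambda_{aA}\mu^A(z_a)$. Denote its derivative by $\psi_a'$. The new columns of $N$ are $N_{ia}=\delta_{ia}(1/\psi_a-[a\zeta])$, so that $\sum_lN_{il}d\psi_l=k_i\cdot dx'$ with $l$ running over all modes. Hence $\sum_l(N^{-1})_{il}\ep_l=D\psi_i$. Furthermore,
\begin{equation}
\tilde\alpha_j=\ep_j+\sum_a\frac{[j\zeta]\,d\psi_a}{z_a-z_j},\qquad
\tilde\alpha_a=\zeta_Ad\mu^A(z_a).
\end{equation}
With $\xi=\zeta_Adu^A$, the change of coordinates adds $-\sum_a(\xi\otimes d\psi_a+d\psi_a\otimes\xi)$ to the flat metric. Collecting terms in eq.~(\ref{E}), and then using eq.~(\ref{Lax}), we find
\begin{align}
E&=g+\sum_a\Big[\xi\wedge d\psi_a+2D\psi_a\otimes\zeta_Ad\mu^A(z_a)-2\zeta_AD\mu^A(z_a)\otimes d\psi_a\Big]\notag\\
&=g+\sum_a\Big[\xi\wedge d\psi_a+[a\zeta]\psi_a'\,(g+\omega_a)\Big].
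\end{align}
Here $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$, and
\begin{equation}
\omega_a=du^1\wedge\vartheta^2(z_a)-du^2\wedge\vartheta^1(z_a)
=du^1\wedge dv'^2-du^2\wedge dv'^1+2z_a\,du^1\wedge du^2
\end{equation}
is closed. With volume form $du^1\wedge du^2\wedge\vartheta^1\wedge\vartheta^2$, one has $\vartheta^A(z_a)\wedge\omega_a=-{*_g}\vartheta^A(z_a)$. Since $d\psi_a'$ is a combination of the $\vartheta^A(z_a)$, we arrive at
\begin{equation}
G=\Omega\, g,\qquad H=-{*_g}\,d\Omega,\qquad \Omega=1+\sum_a[a\zeta]\psi_a',
\label{CHS}
\end{equation}
and $dH=0$ shows that $\Omega$ is harmonic with respect to $g$. For $g$ self-dual and Ricci flat, and $\Omega$ harmonic, eq.~(\ref{CHS}) is the five-brane ansatz of Callan, Harvey and Strominger~\cite{CHS}, which solves eq.~(\ref{NS}) with $e^{2\Phi}=\Omega$. We thus see that self-duality of just one of the two Maxwell fields makes the double copy an exact solution of eq.~(\ref{NS}).

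\subsection{Double copy of generic Maxwell fields}
\label{sec:generic}

Finally, consider generic Maxwell fields in any dimension. Terms of up to second order in the $c_i$ involve at most two modes, so we may examine eq.~(\ref{NS}) one pair at a time. The resulting dilatons are compatible, because the Einstein equation fixes their one-mode terms uniquely.

For two modes, eq.~(\ref{gauge}) and its mirror image let us make all polarisations orthogonal to both momenta. In coordinates $y^\alpha=k_\alpha\cdot x$, with $\alpha=1,2$, we then have $\psi_\alpha=c_\alpha e^{y^\alpha}$, and $E$ is block diagonal. Its transverse block is $(1+h)(1-h)^{-1}$, and its two-dimensional block is a metric with
\begin{equation}
g_{11}=g_{22}=0,\qquad g_{12}=\frac{1-m_{12}\tilde m_{12}\psi_1\psi_2}{s_{12}} .
\end{equation}
For such fields, eq.~(\ref{NS}) follows from the dimensionally reduced action~\cite{MS}
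\begin{equation}
\int d^2y\sqrt{-g}\,e^{-2\bar\Phi}\Big(R+4(\pd\bar\Phi)^2
-\tr\big[(1-hh^T)^{-1}\pd_\alpha h\,(1-h^Th)^{-1}\pd^\alpha h^T\big]\Big),
\end{equation}
where $\bar\Phi=\Phi-\frac14\log\det G_\perp$. With $\bar\Phi=0$, its equations through second order are $\pd_1\pd_2h=0$ and $R_{\alpha\beta}=\tr(\pd_\alpha h\,\pd_\beta h^T)$. The first holds since each mode depends on one coordinate. The diagonal components of the second hold since $m_{11}=m_{22}=0$, and the remaining one holds because, to this order,
\begin{equation}
R_{12}=-\pd_1\pd_2\log g_{12}=m_{12}\tilde m_{12}\psi_1\psi_2=\tr(\pd_1h\,\pd_2h^T).
\end{equation}
The double copy of any generic Maxwell fields therefore solves eq.~(\ref{NS}) through second order. The pole $1/s_{12}$ supplies precisely the gravitational interaction between the two waves.

\section{String motion in background fields}
\label{sec:strings}

Having described the backgrounds, we turn to the strings. No spacetime field equations are used in this section.

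\subsection{The open string}
\label{sec:open}

Take an open string ${\cal Y}(\tau,\sigma)$ of unit tension, with unit charge at $\sigma=0$ and no charge at $\sigma=\pi$. It obeys~\cite{ACNY}
\begin{equation}
\pd_+\pd_-{\cal Y}=0,\qquad
\big({\cal Y}'^\mu+F^\mu{}_\nu({\cal Y})\dot{\cal Y}^\nu\big)_{\sigma=0}=0,\qquad
{\cal Y}'\big|_{\sigma=\pi}=0,\qquad (\dot{\cal Y}\pm{\cal Y}')^2=0,
\label{openEOM}
\end{equation}
where $F=dA$. A free string of momentum $p$ is ${\cal Y}_0=\frac12[Y_0(\sigma^+)+Y_0(\sigma^-)]$, where $Y_0$ is any smooth curve with
\begin{equation}
\dot Y_0^2=0,\qquad Y_0(\tau+2\pi)=Y_0(\tau)+2p .
\label{Y0}
\end{equation}
We assume that the field is switched off in the far past, in the sense that
\begin{equation}
\nu\equiv\frac1\pi\min_i{\rm Re}(k_i\cdot p)>0 .
\label{adiabatic}
\end{equation}
Static fields are treated in section~\ref{sec:static}.

Let $t$ run over rooted trees whose vertices carry mode labels, with repetition allowed. We write $t=[t_1,\ldots,t_r]_i$ for the tree whose root has label $i$ and is joined to the roots of $t_1,\ldots,t_r$, and $t\in i$ to say that the root has label $i$. Let $|t|$ be the number of vertices, and $K_t$ the sum of their momenta. Let $\rho_t$ be the product of their amplitudes $c_i$, divided by the order of the symmetry group of $t$. Since a tree is a root together with an unordered collection of trees, any function $f$ on trees satisfies
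\begin{equation}
\sum_{t=[t_1,\ldots,t_r]_i}\rho_t\prod_{l=1}^rf(t_l)=c_i\exp\Big(\sum_t\rho_tf(t)\Big).
\label{exp}
\end{equation}
Using a commuting parameter $\theta$ with $\theta^2=0$, define functions $a_t(\tau)$, $b_t(\tau)$ and $Y_t(\tau)$ recursively by
\begin{equation}
T_t\,(b_t+\theta\dot a_t)=e^{k_i\cdot Y_0+\theta\ep_i\cdot\dot Y_0}
\prod_{l=1}^r\big(k_i\cdot Y_{t_l}+\theta\ep_i\cdot\dot Y_{t_l}\big),\qquad
Y_t=k_ia_t-\ep_ib_t,
\label{rec}
\end{equation}
where $T_t=\tanh(K_t\cdot p)$ and $a_t(-\infty)=0$. By induction, $a_t$ and $b_t$ are multiplied by $e^{2K_t\cdot p}$ under $\tau\to\tau+2\pi$.

To bound these functions, fix $\tau_0$. Let $M_t$ be the smallest constant such that $|a_t|$, $|\dot a_t|$, $|b_t|$ and $|\dot b_t|$ are at most $M_te^{\nu|t|\tau}$ for $\tau\le\tau_0$. On this range $|e^{k_i\cdot Y_0}|\le Ce^{\nu\tau}$, and we also have $|T_t|^{\pm1}\le\coth\pi\nu$. Here and below, $C$ denotes constants independent of $t$ and of the $c_i$. Eq.~(\ref{rec}) expresses all four functions through the $Y_{t_l}$ and their first derivatives, so $M_t\le C^{r+1}\prod_lM_{t_l}$, and hence $M_t\le C^{2|t|-1}$. Enlarging $C$, and using Cayley's formula for the number of trees, we get
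\begin{equation}
|a_t|,|\dot a_t|,|b_t|,|\dot b_t|\le(Ce^{\nu\tau})^{|t|},\qquad
\sum_{|t|=q}|\rho_t|=\frac{q^{q-1}}{q!}\Big(\sum_i|c_i|\Big)^q\le\Big(e\sum_i|c_i|\Big)^q .
\label{bound}
\end{equation}
The tree sums thus converge absolutely and uniformly at early enough times for any amplitudes, and up to any given time for small enough amplitudes.

We can now verify that the open string solution is
\begin{equation}
{\cal Y}={\cal Y}_0+\sum_t\rho_t\,\frac{Y_t(\sigma^+)+e^{2K_t\cdot p}\,Y_t(\sigma^-)}{1+e^{2K_t\cdot p}} .
\label{opensol}
\end{equation}
It solves the wave equation, and quasi-periodicity gives ${\cal Y}'=0$ at $\sigma=\pi$. At $\sigma=0$, its value is $Y=Y_0+\sum_t\rho_tY_t$, and ${\cal Y}'=-\sum_t\rho_tT_t\dot Y_t$. By eqs.~(\ref{exp}, \ref{rec}),
\begin{equation}
\sum_{t\in i}\rho_tT_t(b_t+\theta\dot a_t)=c_ie^{k_i\cdot Y}(1+\theta\ep_i\cdot\dot Y).
\end{equation}
Therefore
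\begin{equation}
-{\cal Y}'^\mu\big|_{\sigma=0}=\sum_ic_ie^{k_i\cdot Y}\big(k_i^\mu\,\ep_i\cdot\dot Y-\ep_i^\mu\,k_i\cdot\dot Y\big)=F^\mu{}_\nu(Y)\dot Y^\nu,
\end{equation}
as required. Finally, $\dot{\cal Y}\cdot{\cal Y}'$ vanishes at both ends, so $(\dot{\cal Y}\pm{\cal Y}')^2$ are the values at $\sigma^\pm$ of a single $2\pi$-periodic function. This function tends to $\dot Y_0^2=0$ in the far past, and so vanishes.

\subsection{The closed string}
\label{sec:closed}

Take two such open strings with the same momentum $p$. The first has initial curve $Y_0$ and moves in $A$. The second has initial curve $\tilde Y_0$ and moves in $\tilde A$, with coefficients $\tilde a_t$ and $\tilde b_t$. Define the kernel
\begin{equation}
S_t=\frac{\prod_{\text{vertices }v}\tanh^2(K_v\cdot p)}{\prod_{\text{edges }(ij)}k_i\cdot k_j},
\label{kernel}
\end{equation}
where $K_v$ is the total momentum of the subtree rooted at $v$. The double copy of the two strings is
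\begin{equation}
\boxed{\;X=Y_0(\sigma^+)+\tilde Y_0(\sigma^-)+\sum_i\sum_{t\in i}\rho_tS_t
\Big[k_i\,a_t\tilde a_t-\ept_i\,a_t\tilde b_t-\ep_i\,b_t\tilde a_t\Big],\;}
\label{DC}
\end{equation}
in which untilded functions are evaluated at $\sigma^+$, and tilded ones at $\sigma^-$.

To cover vanishing denominators, and the reduced double copy, we read eq.~(\ref{DC}) as follows. A branch $t\in j$ attached to a vertex $i$ enters eq.~(\ref{rec}) through
\begin{equation}
k_i\cdot Y_t=s_{ij}a_t-e_{ji}b_t,\qquad \ep_i\cdot\dot Y_t=e_{ij}\dot a_t-m_{ij}\dot b_t .
\label{edge}
\end{equation}
Treat the $s_{ij}$ on each edge as an independent variable. It then appears in eq.~(\ref{DC}) with powers $1$, $0$ and $-1$, and we replace $1/s_{ij}$ by $w_{ij}$ before restoring its value. For the full double copy this is the literal product, or its limit when $s_{ij}=0$. For the reduced double copy it is the product with its poles deleted. Our main result is the following.

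\medskip
\noindent{\it Let $Y_0$ and $\tilde Y_0$ be any smooth curves obeying eq.~(\ref{Y0}), and let the modes obey eq.~(\ref{adiabatic}). For either the full or the reduced double copy, eq.~(\ref{DC}) converges at early enough times for any amplitudes, and up to any given time for small enough amplitudes. In these regimes $X$ is $2\pi$-periodic in $\sigma$, and solves the closed string equations of motion and Virasoro constraints in the background of eq.~(\ref{E}). In the far past it approaches the free closed string $Y_0(\sigma^+)+\tilde Y_0(\sigma^-)$.}
\medskip

Every smooth free closed string has this last form, so there is no restriction on the initial excitations.

We begin the proof with periodicity. Under $\sigma\to\sigma+2\pi$, the two factors in each term are multiplied by $e^{2K_t\cdot p}$ and $e^{-2K_t\cdot p}$, and the shifts of $Y_0$ and $\tilde Y_0$ cancel. We may therefore take $0\le\sigma\le2\pi$.

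For convergence, note that eq.~(\ref{bound}) holds uniformly when the edge variables lie in the unit disc. By Cauchy's estimate, it holds for the coefficient of each monomial in them. There are fewer than $4^{|t|}$ pairs of monomials, so the contribution of $t$ is bounded by $|\rho_t|(Ce^{2\nu\tau})^{|t|}$. The same is true after applying $\pd_+$, $\pd_-$ or $\pd_+\pd_-$. This proves convergence, and justifies the termwise operations below.

For the equations of motion, introduce the four sums
\begin{equation}
\big(\psi_i,\;P_i,\;\tilde P_i,\;Q_i\big)=\sum_{t\in i}\rho_tS_t\,
\big(b_t\tilde b_t,\;a_t\tilde b_t,\;b_t\tilde a_t,\;a_t\tilde a_t\big),
\label{sums}
\end{equation}
and set $J_i=\pd_+P_i$, $\tilde J_i=\pd_-\tilde P_i$ and $\Lambda_i=\pd_+\pd_-Q_i$. We will show that these fields solve the Euler--Lagrange equations of eq.~(\ref{L}). With $X_0=Y_0+\tilde Y_0$, eq.~(\ref{DC}) reads
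\begin{equation}
X=X_0+\sum_j\big(k_jQ_j-\ept_jP_j-\ep_jP_j^{\sim}\big),\qquad P_j^{\sim}\equiv\tilde P_j .
\label{Xsum}
\end{equation}
Differentiating gives
\begin{equation}
\pd_+\pd_-X=\sum_j\big(k_j\Lambda_j-\ept_j\pd_-J_j-\ep_j\pd_+\tilde J_j\big),
\label{EX}
\end{equation}
which is the equation obtained by varying $X$.

Next, multiply eq.~(\ref{rec}) by its tilded version, written with a second parameter $\tilde\theta$. If the branch $t_l$ has root label $j_l$, the kernel obeys $S_t=T_t^2\prod_l(S_{t_l}/s_{ij_l})$. The product therefore factorises over the branches, and eq.~(\ref{exp}) gives
\begin{equation}
\psi_i+\theta J_i+\tilde\theta\tilde J_i+\theta\tilde\theta\Lambda_i
=c_i\exp\big(\chi_i+\theta L_i+\tilde\theta\tilde L_i+\theta\tilde\theta U_i\big),
\label{master}
\end{equation}
where the exponent is
\begin{equation}
k_i\cdot X_0+\theta\ep_i\cdot\pd_+X_0+\tilde\theta\ept_i\cdot\pd_-X_0
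+\sum_j\sum_{t\in j}\frac{\rho_tS_t}{s_{ij}}
\big(k_i\cdot Y_t+\theta\ep_i\cdot\dot Y_t\big)
\big(k_i\cdot\tilde Y_t+\tilde\theta\ept_i\cdot\dot{\tilde Y}_t\big).
\end{equation}
Inserting eq.~(\ref{edge}), and then using eq.~(\ref{Xsum}) to eliminate $X_0$, we find
\begin{align}
\chi_i&=k_i\cdot X_0+\sum_j\big(s_{ij}Q_j-\tilde e_{ji}P_j-e_{ji}\tilde P_j+w_{ij}e_{ji}\tilde e_{ji}\psi_j\big)\notag\\
&=k_i\cdot X+\sum_jw_{ij}e_{ji}\tilde e_{ji}\psi_j,\label{chi}\\
L_i&=\ep_i\cdot\pd_+X_0+\sum_j\big(e_{ij}\pd_+Q_j-m_{ij}\pd_+\tilde P_j-w_{ij}\tilde e_{ji}(e_{ij}J_j-m_{ij}\pd_+\psi_j)\big)\notag\\
&=\alpha_{i+}+\sum_j\big(\ep_i\cdot\ept_j-w_{ij}e_{ij}\tilde e_{ji}\big)J_j,\\
\tilde L_i&=\tilde\alpha_{i-}+\sum_j\big(\ep_j\cdot\ept_i-w_{ij}e_{ji}\tilde e_{ij}\big)\tilde J_j,\\
U_i&=\sum_jw_{ij}\big(e_{ij}\tilde e_{ij}\Lambda_j-e_{ij}\tilde m_{ij}\pd_-J_j
-m_{ij}\tilde e_{ij}\pd_+\tilde J_j+m_{ij}\tilde m_{ij}\pd_+\pd_-\psi_j\big).
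\label{U}
\end{align}
The four components of eq.~(\ref{master}) are
\begin{equation}
\psi_i=c_ie^{\chi_i},\qquad J_i=\psi_iL_i,\qquad \tilde J_i=\psi_i\tilde L_i,\qquad
\frac{\Lambda_i}{\psi_i}-\frac{J_i\tilde J_i}{\psi_i^2}=U_i .
\label{four}
\end{equation}
The first is eq.~(\ref{psi}) at $x=X$. The second and third are $NJ=\alpha_+$ and $N^T\tilde J=\tilde\alpha_-$. The fourth is the result of varying $\psi_i$ in eq.~(\ref{L}): the logarithm and the diagonal term $1/\psi_i$ of $N$ give its left-hand side, and the four terms containing $w$ and $\psi$ give eq.~(\ref{U}). All the Euler--Lagrange equations of ${\cal L}$ are thus satisfied. The $\psi_i$ are small in the stated regimes, so $X$ solves the equations of motion of ${\cal L}_E$.

It remains to check the constraints. The equations of motion imply that $G_{\mu\nu}\pd_+X^\mu\pd_+X^\nu$ is independent of $\sigma^-$. As $\sigma^-\to-\infty$ at fixed $\sigma^+$, our bounds give $\psi_i\to0$, $G\to\eta$ and $\pd_+X\to\dot Y_0(\sigma^+)$. This quantity therefore equals $\dot Y_0^2=0$. The other constraint follows in the same way, which completes the proof.

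The structure of the kernel has a simple origin. Its numerator removes the repeated reflections of waves between the ends of each open string. What remains is propagation along the boundary by a step function in $\tau$, and a product of step functions in $\sigma^+$ and $\sigma^-$ is the retarded propagator in the bulk. Multiplying two trees counts each contraction $k_i\cdot k_j$ twice, which the denominator corrects. The poles left over are local on the worldsheet, and they build the nonlinear terms in $E$ that involve $w$.

\subsection{Static fields and the critical electric field}
\label{sec:static}

The constant fields of ref.~\cite{MPRW} do not obey eq.~(\ref{adiabatic}), but are covered by a local version of the construction. Consider eq.~(\ref{KS}) with constant $n$ and
\begin{equation}
\phi(x)=\int dc(k)\,e^{k\cdot x},
\end{equation}
where $c$ is any finite complex measure of compact support. By Cauchy's formula this includes every polynomial. We take $\ep=\ept=n$, replace sums over labels by integrals, and use the reduced double copy. This coincides with the full one when $n\cdot\pd\phi=0$.

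Let the open strings now be semi-infinite, with $Y_0$ and $\tilde Y_0$ smooth null curves on $|\tau|\le\ell$. In eq.~(\ref{rec}), set $T_t=1$ and $a_t(0)=0$, and drop the numerator of eq.~(\ref{kernel}). The calculation of section~\ref{sec:open} shows that ${\cal Y}_0+\sum_t\rho_tY_t(\sigma^-)$ obeys the boundary condition at $\sigma=0$, which now reads
\begin{equation}
\dot Y^\mu=\dot Y_0^\mu+F^\mu{}_\nu(Y)\dot Y^\nu .
\label{endpoint}
\end{equation}
The incoming wave is null, and so is the outgoing one because $\dot{\cal Y}\cdot{\cal Y}'=0$ at the endpoint. The bounds of eq.~(\ref{bound}) hold without the exponential, and with $\sum_i|c_i|$ replaced by the total variation of $c$. The open string series thus converges for weak fields.

The closed string series converges more widely. The functions $a_t$ and $b_t$ have degrees $|t|$ and $|t|-1$ in the polarisation $n$. Since $n^2=0$, each $n$ is contracted either with $\dot Y_0$ or with a momentum in eq.~(\ref{edge}), where an edge supplies either $s_{ij}$ or one factor $n\cdot k$. Deleting the poles removes exactly the terms in which some edge supplies $n\cdot k$ in both copies. Each surviving term of eq.~(\ref{sums}) thus has at least $2(|t|-1)-(|t|-1)=|t|-1$ factors of $n\cdot\dot Y_0$ or $n\cdot\dot{\tilde Y}_0$. After rescaling the interval to $|\tau|\le1$, each of these is $O(\ell)$, so the coefficient of $\rho_t$ is bounded by $C^{|t|}\ell^{|t|-1}$ for $\ell\le1$. Hence the closed string series converges for {\it any} field strength on a small enough region $|\sigma^\pm|\le\ell$.

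Eqs.~(\ref{Xsum})--(\ref{four}) did not use the choice of integration constants. They now give $\psi=c\,e^{k\cdot X}$, $J=\psi\,n\cdot\pd_+X$, $\tilde J=\psi\,n\cdot\pd_-X$ and $\Lambda=\psi\,(n\cdot\pd_+X)(n\cdot\pd_-X)$ for each mode, so that
\begin{equation}
\pd_+\pd_-X^\mu=(n\cdot\pd_+X)(n\cdot\pd_-X)\,\pd^\mu\phi
-n^\mu\big[\pd_-(\phi\,n\cdot\pd_+X)+\pd_+(\phi\,n\cdot\pd_-X)\big].
\label{KSeom}
\end{equation}
This is the string equation in the metric of eq.~(\ref{KS}). On the line $\sigma^-=0$, all $\tilde a_t$ vanish, and eq.~(\ref{Xsum}) gives
\begin{equation}
\dot Y_0=\pd_+X+\phi(X)\,(n\cdot\pd_+X)\,n,\qquad
\dot Y_0^2=g_{\mu\nu}\pd_+X^\mu\pd_+X^\nu .
\label{data}
\end{equation}
Together with its mirror image on $\sigma^+=0$, this proves the Virasoro constraints.

The construction can also be inverted. Given any smooth string solution in this metric, define $Y_0$ and $\tilde Y_0$ by eq.~(\ref{data}) and its mirror image, with $Y_0(0)+\tilde Y_0(0)=X(0,0)$. These curves are null. Their double copy obeys the same first order equations on the lines $\sigma^\pm=0$, and so agrees with $X$ there. By uniqueness for the characteristic initial value problem of eq.~(\ref{KSeom}), the two agree near the origin. Thus every smooth string solution in these spacetimes is locally a double copy.

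We can now see what happens to the critical field~\cite{Burgess}. For linear $\phi$, the electric field along the direction of $n$ is $f=n\cdot\pd\phi$. Contracting eq.~(\ref{endpoint}) with $n$ gives
\begin{equation}
n\cdot\dot Y=\frac{n\cdot\dot Y_0}{1-f}.
\end{equation}
The open string series therefore diverges for $|f|\ge1$, however short the interval, unless $n\cdot\dot Y_0=0$. The powers of $f$ come from the factors $n\cdot k$, which cost no power of $\ell$. In the double copy, the counting above forces a power of $\ell$ to accompany every edge. The absence of a critical field found in ref.~\cite{MPRW} thus follows from the product formula itself, and extends to all the curved Kerr--Schild backgrounds of this subsection.

\section{Discussion}
\label{sec:discuss}

The double copy began as a relation between strings, and it is natural to ask whether it acts on their classical motion. We have shown that it does. Eq.~(\ref{DC}) assembles a closed string solution from the tree expansions of two open string solutions, at every order in the background. It also determines the spacetime in which the closed string moves, and for generic Maxwell fields turns gauge transformations into diffeomorphisms. That spacetime solves the field equations exactly for pp-waves and chiral null models, and when one of two generic four-dimensional Maxwell fields is self-dual. The flat examples of ref.~\cite{MPRW} are the case of linear $\phi$ in section~\ref{sec:static}.

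Our results have several limits. As for amplitudes, the product acts diagram by diagram. Convergence has been proved for early times, weak fields or small worldsheet regions, and our open strings carry charge at one end only. The solutions of section~\ref{sec:SD} are complex or of split signature, and we have not treated backgrounds with singular sources, such as black holes. For unrestricted generic Maxwell fields, the string solution is exact in the background $E$, but we have shown that $E$ solves eq.~(\ref{NS}) only through second order. We do not expect more in general, since a third order solution should have a pole in $(k_1+k_2+k_3)^2$, which $E$ lacks. Such poles do occur in Yang--Mills theory, which suggests that the next step is to give the string endpoints non-abelian charges.

\end{document}
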